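# Coannihilation and gamma-ray signatures of scalar dark matter beyond leading order in the lepton Yukawa coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real scalar singlet dark matter coupled to a Standard Model lepton doublet and a vectorlike dark doublet by a Yukawa coupling $y$. The relic density often requires $y>1$, but loop corrections in $y$ have been reported only for the velocity-suppressed annihilation into two leptons. We calculate them analytically for the $s$-wave processes. (i) For a degenerate spectrum we obtain the one-loop correction to every two-body coannihilation and mediator annihilation amplitude, and the rate of a three-lepton channel. This completes the effective cross section at order $y^6$. Its Yukawa part is multiplied by $1-(35-20\ln2-35\pi^2/24)\,y^2/16\pi^2$. (ii) For a heavy mediator we obtain internal bremsstrahlung at one loop and the gamma-ray line at two loops. The corrections cannot be absorbed into the coupling: one ratio of rates that is independent of $y$ at tree level changes by $23\,y^2/16\pi^2$.

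## I. Introduction

Direct searches strongly constrain scalar singlet dark matter (DM) that annihilates through the Higgs portal. A vectorlike dark lepton provides other channels without tree-level scattering on nuclei. Chakraborti and Islam [1] studied this possibility with a dark doublet. They showed at tree level that pair annihilation, coannihilation and mediator annihilation give the observed abundance up to the TeV scale, for couplings up to $y\simeq3$.

Several refinements are known. Annihilation into two leptons is $d$-wave suppressed [2,3], so internal bremsstrahlung and loop-induced annihilation into gauge bosons matter [2–5]. Gauge corrections with massive final fermions were treated in Ref. [6], and the doublet model was surveyed in Ref. [7].

The closest work is that of Biondini, Tiberi, Bolloni and Panella [8]. For weak-singlet mediators they include Sommerfeld and bound-state effects, and they compute the virtual $O(y^6)$ correction to DM annihilation into two leptons. We need the heavy-mediator limit of that correction as an input and claim no novelty for it.

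The two-lepton channel vanishes at zero velocity. It therefore controls neither the relic density of a compressed spectrum nor the gamma-ray signal today. Both are set by $s$-wave processes, whose Yukawa corrections have to our knowledge not been calculated. Without them the scale of the coupling is undetermined. At $y=2$, varying that scale by a factor of two changes $y^4$ by $-36\%$ to $+76\%$.

Here we calculate these corrections. Section II defines the model. Section III gives the results for the relic density and indirect detection, and Sec. IV relates them to the dark lepton width. We conclude in Sec. V. The derivations are in the Appendix.

## II. Model description

The $\mathbb Z_2$-odd fields are a real scalar $\phi$ of mass $m$ and a Dirac multiplet $\psi$ of mass $M\ge m$. Their Yukawa interaction is

$$
\mathcal L\supset-y\,\phi\,(\bar\ell P_R\psi+\bar\psi P_L\ell).\tag{1}
$$

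Both $\psi$ and the massless lepton $\ell$ have $N$ components. The model of Ref. [1] has $N=2$, with $\ell$ the $\tau$ doublet. We omit its scalar triplet and take the components of $\psi$ to be degenerate. We neglect the Higgs portal, the $\phi$ self-coupling and the masses of the gauge bosons, which we denote by $V$.

The masses are pole masses, and $y$ is the $\overline{\rm MS}$ coupling at $\mu=M$. We write each corrected rate as

$$
\sigma v=(\sigma v)_{\rm LO}\,(1-\kappa\,\epsilon),\qquad \epsilon=\frac{y^2}{16\pi^2}.\tag{2}
$$

The coupling runs as $d\epsilon/d\ln\mu^2=(2N+3)\epsilon^2$. At another scale, a rate proportional to $y^{2n}$ has $\kappa\to\kappa+n(2N+3)\ln(\mu^2/M^2)$. We include no gauge boson loops.

## III. Dark matter phenomenology

### A. Formalism

In chemical equilibrium the total dark number density obeys [9]

$$
\dot n+3Hn=-\langle\sigma_{\rm eff}v\rangle(n^2-n_{\rm eq}^2),\qquad
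\sigma_{\rm eff}=\frac{\sigma_{\phi\phi}+2\bar g\,\sigma_{\phi\psi}+\bar g^2\sigma_{\psi\psi}}{(1+\bar g)^2},\tag{3}
$$

where $\bar g=4N(M/m)^{3/2}e^{-(M-m)/T}$. The cross sections are averaged over all dark lepton and antilepton states.

At the end of the coannihilation strip, $M\to m$, we have $\bar g=8$ for the doublet. The three terms then carry weights $1/81$, $16/81$ and $64/81$.

### B. Analysis and observations

#### 1. Relic density

Table I gives the corrections to the two-body $s$-wave processes.

**Table I.** Coefficients in Eq. (2) for $M=m$ and $v\to0$. Here $f$ is any Standard Model fermion other than $\ell$.

| Process | Coefficient | $N=2$ |
|---|---|---|
| $\psi\psi\to\ell\ell$, $\psi\bar\psi\to\ell\bar\ell$ by $\phi$ exchange | $\kappa_1=10-4\ln2-\frac{\pi^2}2+8N(1-\ln2)$ | $7.20$ |
| $\phi\psi\to\ell V$ | $\kappa_2=4N+6+\frac{\pi^2}4-2\ln2$ | $15.08$ |
| $\psi\bar\psi\to V^*\to f\bar f,\ HH^\dagger$ | $\kappa_3=\frac23+\frac43\ln2$ | $1.59$ |
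| $\psi\bar\psi\to V^*\to\ell\bar\ell$ | $\kappa_4=\kappa_3-1-\frac{\pi^2}4$ | $-1.88$ |
| $\psi\bar\psi\to VV$ | $\kappa_5=1$ | $1$ |

The first row dominates for $y\gtrsim1$, and Eq. (A5) gives it for every mass ratio. The dependence is mild: for the doublet, $\kappa_1=7.7$ at $M/m=1.1$.

One further number-changing process opens at order $y^6$. At $M=m$ and $v\to0$,

$$
\sigma v(\phi\psi\to\ell\ell\bar\ell)=\frac{y^4}{128\pi M^2}\,c_3\,\epsilon,\qquad
c_3=N\Big(\frac{10\pi^2}3-32\Big)+28-\frac{17\pi^2}6 .\tag{4}
$$

Define $C=(3g^2+g'^2)/4$. For the doublet, the $s$-wave effective cross section is

$$
\begin{aligned}
162\pi M^2\sigma_{\rm eff}v={}&y^4(1-\kappa_{\rm eff}\epsilon)+\tfrac12y^2C(1-\kappa_2\epsilon)-y^2C\Big(1-\frac{\kappa_1+\kappa_4}2\epsilon\Big)\\
&+\frac{69g^4+39g'^4}{16}(1-\kappa_3\epsilon)+\frac{3g^4+g'^4}8(1-\kappa_4\epsilon)\\
&+\frac{3g^4+6g^2g'^2+g'^4}8(1-\kappa_5\epsilon),
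\end{aligned}\tag{5}
$$

where

$$
\boxed{\ \kappa_{\rm eff}=\kappa_1-\frac{c_3}4=35-20\ln2-\frac{35\pi^2}{24}=6.744\ }\tag{6}
$$

At $y=0$ the right side of Eq. (5) becomes $(81g^4+12g^2g'^2+43g'^4)/16$, the known combination for a fermion doublet [10].

Table II shows the size of the effect. It uses $g^2=0.42$, $g'^2=0.13$ and the thermal value $\sigma_{\rm eff}v=2.2\times10^{-26}\,{\rm cm^3/s}$ [11]. The masses are indicative, since Sommerfeld factors and $p$-wave terms are omitted.

**Table II.** Effect of the correction at $M=m$.

| $y$ | 1 | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|---|
| $\sigma_{\rm eff}/\sigma_{\rm eff}^{\rm LO}$ | 0.97 | 0.90 | 0.82 | 0.72 | 0.60 |
| Thermal mass, tree level (TeV) | 1.37 | 2.4 | 4.1 | 6.4 | 9.2 |
| Thermal mass, corrected (TeV) | 1.35 | 2.3 | 3.7 | 5.4 | 7.1 |

The correction exceeds the percent-level uncertainty of the measured abundance already at $y=1$. At $y\gtrsim2.5$ it is large enough that the next order may matter.

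A different definition of $y$ does not remove the effect. The following ratio is independent of $y$ at tree level, so its first correction is scheme independent:

$$
\frac{\sigma v(\psi\psi\to\ell\ell)}{[\sigma v(\phi\psi\to\ell V)]^2}=\frac{32\pi M^2}{C^2}\Big[1+(2+\pi^2+8N\ln2)\,\epsilon\Big].\tag{7}
$$

For the doublet the bracket is $1+22.96\,\epsilon$.

#### 2. Indirect detection

For $M\gg m$, the leading rates with one charged lepton are [3–5]

$$
\sigma v(\ell\bar\ell\gamma)=\frac{\alpha y^4m^6}{30\pi^2M^8},\qquad
\sigma v(\gamma\gamma)=\frac{\alpha^2y^4m^2}{18\pi^3M^4}.
$$

Their Yukawa corrections arise at one and two loops, respectively. At leading power in $m/M$ we find

$$
\boxed{\ \kappa_{\ell\bar\ell V}=2N+\frac{97}9,\qquad \kappa_{VV}=2N+\frac{23}2\ }\tag{8}
$$

for any species of gauge boson. The shape of the bremsstrahlung spectrum is unchanged at this power, and no logarithm of $M/m$ appears. For the doublet at $y=2$, the two signals fall by $37\%$ and $39\%$.

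The $d$-wave rate has $\kappa_{\ell\bar\ell}=2N+9$ in the same limit. Relative to it, the two signals change by the scheme-independent factors $1-\frac{16}9\epsilon$ and $1-\frac52\epsilon$. Thus gamma-ray predictions normalised to the pair annihilation rate are stable, although the coupling inferred from them shifts appreciably.

## IV. Collider signatures

The di-$\tau$ signal of Ref. [1] comes from Drell–Yan production followed by $\psi\to\ell\phi$. The width of this decay defines a physical coupling $y_\Gamma$:

$$
\Gamma=\frac{y_\Gamma^2M}{32\pi}\Big(1-\frac{m^2}{M^2}\Big)^2,\qquad y_\Gamma^2=y^2(1-\kappa_\Gamma\epsilon).\tag{9}
$$

Equation (A4) gives $\kappa_\Gamma$ for all masses. It tends to $4N+3$ as $M\to m$, and to $N+\frac{21}4-\frac{\pi^2}6$ for $M\gg m$.

If the leading-order rates are evaluated with $y_\Gamma$, the remaining factors are relations between observables:

| Rate | Limit | Factor |
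|---|---|---|
| Yukawa part of $\sigma_{\rm eff}$, $N=2$ | $M\to m$ | $1+15.26\,\epsilon$ |
| $\phi\psi\to\ell V$ | $M\to m$ | $1-(3+\frac{\pi^2}4-2\ln2)\,\epsilon$ |
| $\phi\phi\to\ell\bar\ell V$ | $M\gg m$ | $1-(\frac5{18}+\frac{\pi^2}3)\,\epsilon$ |
| $\phi\phi\to VV$ | $M\gg m$ | $1-(1+\frac{\pi^2}3)\,\epsilon$ |

The last three are independent of $N$.

## V. Conclusion

We have carried the coannihilation calculation of Ref. [1] to next-to-leading order in the Yukawa coupling. For a degenerate spectrum, the $s$-wave effective cross section is now complete through $y^6$, and the corrections lower it by $18\%$ at $y=2$. We have also obtained the Yukawa corrections to both sharp gamma-ray features for a heavy mediator.

The calculation has three limitations:

- Only $\kappa_1$ and $\kappa_\Gamma$ are given for all mass ratios. The other coefficients hold in the stated limits.
- Gauge radiative corrections also contribute to Eq. (5) at orders $y^4g^2$ and $y^2g^4$, so those orders are not complete.
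- The rates are vacuum rates, without thermal corrections.

## Appendix

We set $M=\mu=1$, $d=4-2\eta$ and $\hat p=\gamma^\mu p_\mu$. The symbol $\int_l$ denotes $\int d^dl/(i\pi^{d/2})$ with $\overline{\rm MS}$ normalisation.

With Feynman denominator $\Delta$, scalar triangles and boxes are $-\int\Delta^{-1}$ and $\int\Delta^{-2}$. The $g^{\mu\nu}$ parts of their rank-two integrals are $-\frac12\int\ln\Delta$ and $-\frac12\int\Delta^{-1}$. Only the real parts of the relative corrections enter the rates.

### 1. Self-energies, vertex and width

The kinetic terms of $\psi_R$ and $\ell$ are multiplied by $1+\epsilon\Sigma_\psi$ and $1+\epsilon\Sigma_\ell$. The inverse $\phi$ propagator acquires $\epsilon\Sigma_\phi$. At virtuality $t$,

$$
\begin{aligned}
\Sigma_\psi(t)&=-\int_0^1dc\,(1-c)\ln[(1-c)(m^2-ct)],\\
\Sigma_\ell(t)&=-\int_0^1db\,(1-b)\ln[(1-b)m^2+b-b(1-b)t],\\
\Sigma_\phi(t)&=-2N(t-1)\int_0^1dc\,\ln[(1-c)(1-ct)]+{\rm const}.
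\end{aligned}\tag{A1}
$$

The subtracted poles are $1/2\eta$, $1/2\eta$ and $2N(t-1)/\eta$.

Consider the Yukawa vertex with an on-shell lepton of momentum $k$, a $\psi$ with $p^2=t$, and a $\phi$ of virtuality $t'$. It is multiplied by $1-\epsilon\Lambda(t,t')$, where

$$
\bar u\,\Lambda=\bar u\int_l\frac{\hat l(\hat l+\hat p)}{(l^2-m^2)[(l+k)^2-1](l+p)^2}.
$$

Put $A=m^2-ct$ and $B=1-ct'$, and write $l^2=(l^2-m^2)+m^2$. The finite part is $-\int dc\,\ln[(1-c)B]-\int A/(aA+bB)$, with $a+b+c=1$ in the second term. Integrating over $a$ gives

$$
\Lambda(t,t')=-\int_0^1dc\int_0^1dx\,\ln[xA+(1-x)B].\tag{A2}
$$

The pole is $1/\eta$. Together with the poles above, it gives the running stated in Sec. II.

The residues of $\phi$, $\ell$ and $\psi_R$ are $1-\epsilon z$, with $z_\phi=\Sigma_\phi'(m^2)$, $z_\ell=\Sigma_\ell(0)$ and $z_\psi={\rm Re}\,(t\Sigma_\psi)'|_{t=1}$. The limits we need are:

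| | $z_\phi$ | $z_\ell$ | $z_\psi$ | ${\rm Re}\,\Sigma_\psi(1)$ | ${\rm Re}\,\Lambda(1,m^2)$ |
|---|---|---|---|---|---|
| $m=1$ | $4N$ | $0$ | $1$ | $1/2$ | $1$ |
| $m=0$ | $N$ | $3/4$ | $1/2$ | $1$ | $2-\pi^2/12$ |

For $m=1$, expanding the logarithm in Eq. (A2) also gives

$$
\Lambda(1,-1)=\Lambda(-1,1)=\sum_{n=2,4,\dots}\frac1{n(n+1)^2}=2-\ln2-\frac{\pi^2}8.\tag{A3}
$$

The decay involves one vertex and three residues, so

$$
\kappa_\Gamma=z_\phi+z_\ell+z_\psi+2\,{\rm Re}\,\Lambda(1,m^2).\tag{A4}
$$

### 2. Mediator annihilation by $\phi$ exchange

At threshold the exchanged scalar has $t=-1$. Every pair of dark leptons or antileptons has $\sigma v=y^4/[32\pi(1+m^2)^2]$. For identical particles the $t$–$u$ interference vanishes, because the two leptons are back to back.

Each Yukawa vertex interchanges $\psi$ and $\ell$, so a line that turns $\psi$ into $\ell$ has an odd number of vertices. Hence $\psi\psi\to\ell\ell$ has no one-loop box.

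The only boxes in $\psi\bar\psi\to\ell\bar\ell$ pass through two scalars, with momenta $p\pm l$. At threshold their sum contains $\bar v\,[\hat l/l^2-\hat l/l^2]P_Ru=0$. Nonrelativistic intermediate scalars, which are possible at $m=1$, are suppressed by the $d$-wave amplitude for $\phi\phi\to\ell\bar\ell$.

Only the vertices, residues and scalar propagator remain:

$$
\kappa_1=2\,{\rm Re}\Big[z_\ell+z_\psi+2\Lambda(1,-1)+\frac{\Sigma_\phi(m^2)-\Sigma_\phi(-1)}{1+m^2}\Big].\tag{A5}
$$

At $m=1$ the last term in the bracket is $4N(1-\ln2)$. This gives the entry in Table I.

After a Fierz transformation, the sum of scalar and gauge exchange in $\psi\bar\psi\to\ell\bar\ell$ at $m=1$ is proportional to $y^2-g^2$ for isospin one and $y^2-g'^2$ for isospin zero. This gives the interference term in Eq. (5).

### 3. Coannihilation into three leptons

Set $m=1$ and give both initial particles momentum $p=(1,\mathbf0)$. Label the leptons 1 and 3 and the antilepton 2. Put $x_i=1-E_i$, so that $\sum x_i=1$.

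The vertex count allows only $\psi\to\ell\phi^*$ followed by $\phi\phi^*\to\ell\bar\ell$. The two orderings of the scalars sum to

$$
\mathcal A_{31}=y^3\frac{E_1-E_2}{4E_1E_2E_3}\,(\bar u_3P_Ru)(\bar u_1\hat pP_Lv_2).
$$

Summing over components and including Fermi statistics gives $N|\mathcal A_{31}|^2-{\rm Re}\,\mathcal A_{31}\mathcal A_{13}^*$. The spin sums in the two terms are $8x_1x_2E_3$ and $-8x_1x_2x_3$.

In the second term, permutation symmetry replaces $(E_1-E_2)(E_3-E_2)$ by $\frac12(E_1-E_2)^2$. Both terms then contain, at fixed $z=x_3$,

$$
\Phi(z)=\int_z^1dE_1\,x_1x_2\Big(\frac1{E_1}-\frac1{E_2}\Big)^2=-6(1-z)-2\,\frac{1+4z+z^2}{1+z}\ln z .
$$

With phase space $dE_1dE_2/32\pi^3$, we obtain $\sigma v=y^6(NJ_1+J_2)/512\pi^3$, where

$$
J_1=\int_0^1\frac{\Phi\,dz}{1-z}=\frac{5\pi^2}6-8,\qquad
J_2=\frac12\int_0^1\frac{z\,\Phi\,dz}{(1-z)^2}=7-\frac{17\pi^2}{24}.
$$

This is Eq. (4). Final states with more leptons start at order $y^8$, and $\phi\phi\to\ell\bar\ell$ has no $s$-wave by helicity conservation. The $y^6$ term in Eq. (5) is therefore complete.

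### 4. Coannihilation into a lepton and a gauge boson

Again set $m=1$. Treat the gauge boson as a background with incoming momentum $q$ and polarisation $e$, and absorb its coupling in $e$. The covariant momentum $\Pi$ obeys $\hat\Pi^2=\Pi^2+\mathcal F$, with $\mathcal F=\hat q\hat e$.

For definite helicity, $\mathcal F$ annihilates one chirality, which reduces spinor propagators to scalar ones [12]. The helicity allowed at threshold has $\mathcal FP_L=0$. The chiral propagators between Yukawa vertices are then

$$
S_\psi=\hat\Pi\,(\Pi^2-1)^{-1},\qquad S_\ell=(\Pi^2)^{-1}\hat\Pi .\tag{A6}
$$

We choose $e$ orthogonal to all external momenta.

The loops can be evaluated directly at threshold. In the threshold expansion [13], the only other term of order $v^0$ comes from lepton exchange between the slow $\phi$ and $\psi$. Its kernel is linear in the Pauli matrices. By rotational invariance it is proportional to $\boldsymbol\sigma\cdot\mathbf v/|\mathbf v|$, so it does not interfere with the $s$-wave after angular integration.

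**Emission from the legs.** Eliminate $\psi_L$. With $M_0^2=1+\epsilon/2$, the kinetic operators are

$$
O_\psi=\hat\Pi-M_0^2S_\ell(\Pi)+\epsilon\int_l\frac{S_\ell(\Pi+l)}{l^2-1},\qquad
O_\ell=\hat\Pi+\epsilon\int_l\frac{S_\psi(\Pi+l)}{l^2-1}.
$$

Write their free values as $\hat p\,o(p^2)$. Expanding Eq. (A6) once in $e$ gives

$$
O^{(1)}=\hat e\,\{o(t)+\epsilon[\beta(t)-\bar\beta]\}.\tag{A7}
$$

Here $t$ is the outgoing virtuality for $\psi$ and the incoming one for $\ell$. The bar denotes the average between the two virtualities, and

$$
\beta_\psi(t)=-\int_0^1dc\,c\ln(1-ct),\qquad \beta_\ell(t)=-\int_0^1db\,b\ln[1-b(1-b)t].
$$

The required values are:

- On $[-1,1]$: $\beta_\psi(-1)=-\frac14$, $\beta_\psi(1)=\frac34$ and $\bar\beta_\psi=\frac34-\ln2$.
- On $[0,4]$: $\beta_\ell(4)=1$ and $\bar\beta_\ell=\frac32-\frac{\pi^2}8$.

Emission from the lepton also needs the Yukawa vertex at lepton momentum $2p$. With $L=l+p$, the odd part of its integrand drops out. What remains is $\int_L[(L^2)^2-4(p\cdot L)^2]^{-1}$, whose finite part is 2.

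In units of $-y\,\bar u\hat eP_Lu$, emission from $\psi$ and from $\ell$ therefore gives

$$
\mathcal A_t=1+\epsilon\Big[\frac{\ln2-1}2-\Lambda(-1,1)\Big],\qquad
\mathcal A_s=-\frac12\Big[1+\epsilon\Big(\frac{\pi^2}8-\frac12-2\Big)\Big].
$$

**Emission from inside the vertex.** This is the term linear in $e$ of $-\epsilon\int_lS_\psi\,\phi\,S_\ell/(l^2-1)$. Taking $\hat e$ from the left numerator gives an integrand odd in $L$. The right numerator and the two scalar propagators give, respectively,

$$
\begin{aligned}
\int\frac{c}{a(1+c)+b(1-c)}&=\ln2,\\
\int\frac1{a(1-c_1+c_2)+b(1+c_1-c_2)}&=\sum_{j\ {\rm odd}}\frac1{j^2(j+1)}=\frac{\pi^2}8-\ln2,\\
\int\frac1{b_2(2-b_2)+(a-b_1)^2}&=\frac12\int_0^1du\,\ln\frac{1+u}{1-u}=\ln2 .
\end{aligned}
$$

The parameters $a$, $b_i$ and $c_i$ belong to the $\phi$, $\psi$ and $\ell$ propagators and sum to one. The last two integrals are boxes. Thus $\mathcal A_{\rm in}=-\epsilon(\pi^2/8+\ln2)$.

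Including the three residues, the total is

$$
\Big[1-\frac{4N+1}2\epsilon\Big](\mathcal A_t+\mathcal A_s+\mathcal A_{\rm in})=\frac12\Big[1-\epsilon\Big(2N+3+\frac{\pi^2}8-\ln2\Big)\Big].
$$

The tree term gives $\sigma v=y^2C/64\pi$, and the correction gives $\kappa_2$.

### 5. Mediator annihilation through gauge interactions

**Annihilation through a current.** At threshold only the spatial vector current of $\psi$ contributes. Its right-handed vertex receives the correction $\epsilon C_\psi$, where

$$
C_\psi={\rm Re}\int_{0<w<c<1}\Big[\frac{1-w^2}\Delta-\ln\Delta\Big]-\frac12=\frac56-\frac43\ln2,\qquad\Delta=1-2c+w^2 .
$$

The residues of $\psi_R$ and $\psi_L$ are $1-\epsilon$ and $1-\epsilon/2$. Averaging the chiralities gives the amplitude factor $1+\frac\epsilon2(C_\psi-\frac32)$, and hence $\kappa_3$.

The current of $\ell$ is multiplied by $1+\epsilon C_\ell$, where

$$
C_\ell=\int_{b_1+b_2<1}\Big[\frac{1+4b_1b_2}\Delta-\ln\Delta\Big]-\frac12=\frac{\pi^2}8+\frac12,\qquad\Delta=1-4b_1b_2 .
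$$

Here we used $\int\Delta^{-1}=\pi^2/8$ and $\int\ln\Delta=\pi^2/8-3/2$. Thus $\kappa_4=\kappa_3-2C_\ell$.

**Annihilation into two gauge bosons.** The threshold tree amplitude has equal helicities and is symmetric in the gauge indices, so Eq. (A6) applies. The amplitude is

$$
(1-\epsilon)\,\bar v\,[O_\psi^{(2)}-O_\psi^{(1)}O_\psi^{-1}O_\psi^{(1)}]P_Ru .
$$

We express it in units of $2e_1\!\cdot e_2\,\bar v\hat pP_Ru$. Since $o(1)=0$, Eq. (A7) turns the second term into $\epsilon[\beta_\psi(1)-\bar\beta_\psi]=\epsilon\ln2$. The first term is $M_0^2+\epsilon(I_3-2I_4)$, with

$$
\begin{aligned}
I_3&=\int_{0<w<c<1}\frac1{1-2c+w^2-i0}=-\ln2+\frac{i\pi}2,\\
I_4&=\int_0^1dz\int_{0<w<c<1-z}\frac1{1-2c+w^2-z^2-i0}=\frac{i\pi}4 .
\end{aligned}
$$

The real part of $I_4$ vanishes by antisymmetry under $w\leftrightarrow z$ after the $c$ integration. The total is $1-\epsilon/2$, so $\kappa_5=1$.

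The imaginary parts cancel. Unitarity requires this, because a $J=0$ state cannot couple to the massless pair $\ell\bar\ell$.

### 6. Internal bremsstrahlung

Now take $m\ll1$. Integrating out $\psi$ gives the dimension-six term $y^2\,\overline{(\phi\ell)}\,\hat\Pi\,(\phi\ell)$. The rescaling $\ell\to\ell/\sqrt{1+y^2\phi^2}$ removes it exactly. There are consequently no low-energy Yukawa loops at the leading power, and the corrections are local.

Modulo equations of motion, two CP-even dimension-eight operators contribute:

- $O_T=\partial_\mu\phi\,\partial_\nu\phi\,T_\ell^{\mu\nu}$ [3], where $T_\ell$ is the lepton stress tensor.
- $O_F\sim\phi^2F_{\mu\nu}\bar\ell\gamma^\mu D^\nu\ell+{\rm h.c.}$ [14].

This list is complete. Bose symmetry allows one on-shell four-point structure, $(t-u)\,\bar u(\hat p_1-\hat p_2)v$. For each helicity it allows one five-point contact term, with one field strength and one lepton momentum.

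We fix $O_T$ from $\phi\phi\to\ell\bar\ell$. We fix $O_F$ by giving one scalar zero momentum. This removes $O_T$ and also the off-shell operator $\Box\phi\,\partial_\mu\phi\,\bar\ell\gamma^\mu\ell$.

**The coefficient of $O_T$.** The two-lepton amplitude is $y^2\bar u\hat KP_Lv\,[F(t)-F(u)]$, where $K$ is the exchanged momentum and $t=K^2$. At one loop,

$$
F=\frac1{1-t}\Big\{1-\epsilon\Big[z_\phi+z_\ell+2\Lambda(t,m^2)+\frac{{\rm Re}\,\Sigma_\psi(1)-t\Sigma_\psi(t)}{1-t}\Big]\Big\}-\epsilon H .
$$

The box numerator is $\hat l(\hat l+\hat K)\hat l=[(l+K)^2-t]\hat l-l^2\hat K$. Terms with a cancelled propagator either vanish or drop out of $F(t)-F(u)$. With $A=m^2-ct$, this leaves

$$
H=\int\frac{A}{[aA+(b_1+b_2)(1-cm^2)-b_1b_2s]^2}\simeq-\int_0^1dc\,A(\ln A+1).
$$

Similarly $\Lambda\simeq1+\int dc\,A\ln A$, up to small terms independent of $t$. The logarithms from $H$, $\Lambda$ and $\Sigma_\psi$ combine into

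$$
\int_0^1dc\,\ln A\;\partial_c[(1-c)A]=\frac t2-m^2\ln m^2 .
$$

Their nonanalytic dependence on $t$ cancels, as locality requires. The term linear in $t$ is $t\,[1-\epsilon(N+\frac92)]$.

**The coefficient of $O_F$.** A constant field $\phi_0$ mixes $\ell$ with $\psi_L$. The heavy state $\Psi$ has mass $M'=(1+y^2\phi_0^2)^{1/2}$, and the mixing angle obeys $\sin\theta=y\phi_0/M'$. The interaction becomes

$$
-y\phi\,[\sin\theta\,\bar\Psi\Psi+\cos\theta\,(\bar\ell'P_R\Psi+{\rm h.c.})].\tag{A8}
$$

The amplitude with a zero-momentum scalar is the $\phi_0$ derivative of the $\phi\ell'\bar\ell'V$ amplitude. The latter vanishes at tree level.

Let $k$ and $k'$ be the incoming and outgoing momenta along the fermion line. Choose the helicity and gauge with $\bar u(k')\hat e=0$ and $e\cdot k'=0$. The other helicity follows from CP. Define $E=(e\cdot k)\,\bar u\hat qu$, so that $\bar u\hat k\mathcal Fu=-2E$.

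Emission outside a loop vanishes in this gauge. The triangle with the external scalar on the heavy line is

$$
\int_l\frac{\bar\ell'\{\hat l,\mathcal G\phi\mathcal G\}\ell'}{l^2},\qquad\mathcal G=[(\Pi+l)^2+\mathcal F-1]^{-1}.
$$

The only other contribution is emission from the $\ell'$–$\Psi$ mixing loop on the incoming side.

Number the heavy propagators along the line, with Feynman parameters $x_i$ and $x=\sum x_i<1$. In units of $y^2\epsilon E$, the contributions are

$$
\begin{aligned}
\text{triangle, scalar vertex:}&\quad 4\int d^3x\,\frac{x_2(1-x_2)}{x^2}=\frac29,\\
\text{triangle, }\mathcal F\text{ vertex:}&\quad-2\int d^3x\,\frac{2x_1+x_2}{x^2}=-\frac12,\\
\text{mixing loop:}&\quad 2\int d^2x\,\frac{x+x_2(1-x)}x=\frac76 .
\end{aligned}
$$

Their sum is $8/9$.

For two scalars at rest the tree amplitude is $-2y^2\bar u\hat p\hat e\hat pu=-y^2E$, and it comes entirely from $O_T$. The corrected amplitude is therefore

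$$
-y^2E\Big[1-\epsilon\Big(N+\frac92+\frac89\Big)\Big],
$$

which gives $\kappa_{\ell\bar\ell V}$.

### 7. The gamma-ray line at two loops

By the same locality argument, the leading amplitude comes from $\phi^2F_{\mu\nu}F^{\mu\nu}$. As in the Higgs low-energy theorem [15], its coefficient follows from the $\phi_0$ dependence of the vacuum energy in a constant magnetic field $\mathcal B$.

Equation (A8) gives the two-loop energy per component as

$$
\frac{y^2}2\big[\sin^2\!\theta\,W(M',M')+\cos^2\!\theta\,W(M',0)\big],\qquad
W=\int d^dx\,D(x)\,{\rm tr}[S_1(x)S_2(-x)].
$$

Here $D$ is the massless Euclidean scalar propagator. Apart from phases that cancel, the fermion propagators are [16]

$$
S_i=\int_0^\infty\!\frac{ds}{(4\pi s)^{d/2}}\frac z{\sinh z}\,e^{-sM_i^2-(x_\parallel^2+x_\perp^2z\coth z)/4s}
\Big[\Big(M_i+\frac{\hat x_\parallel}{2s}\Big)e^{z\sigma_3}+\frac{\hat x_\perp}{2s}\frac z{\sinh z}\Big],
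$$

with $z=s\mathcal B$.

Expand to order $\mathcal B^2$ and replace $x_\perp^2$ by $2x^2/d$. Then integrate over $x$ and over $s_1+s_2$. With $w=\xi(1-\xi)$ and $\rho=\xi M_1^2+(1-\xi)M_2^2$, the result is

$$
\begin{aligned}
W=\frac{8\mathcal B^2}{3(d-2)(4\pi)^d}\int_0^1d\xi\,w^{1-d/2}\Big\{&M_1M_2\Big[1+\frac{d-2}dw\Big]\Gamma(5-d)\rho^{d-5}\\
&-\frac{d-4+(d-2)w}d\,\Gamma(4-d)\rho^{d-4}\Big\}.
\end{aligned}
$$

The remaining integrals are beta functions. In units of $\mathcal B^2M'^{-4\eta}/(16\pi^2)^2$,

$$
W(M',M')=\frac3\eta+\frac{29}6,\qquad W(M',0)=-\frac1{3\eta}-\frac16 .
$$

In units of $\mathcal B^2/16\pi^2$, the one-loop energy is $\frac23\Gamma(\eta)(M_0'^2)^{-\eta}$. The poles of Appendix 1 relate the bare and $\overline{\rm MS}$ masses by

$$
M_0'^2=M'^2\Big[1+\frac\epsilon\eta\Big(\frac12\cos^2\theta+3\sin^2\theta\Big)\Big].
$$

The total pole at order $\epsilon$ is then $-\epsilon/2\eta$. It is independent of $\phi_0$, as renormalisability requires. With $L=\ln M'^2$, the finite energy is

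$$
U=-\frac23L+\epsilon\Big[\Big(\frac23\cos^2\theta-\sin^2\theta\Big)L+\frac{29\sin^2\theta-\cos^2\theta}{12}\Big].
$$

Its term of order $\phi_0^2$ is $-\frac23y^2\phi_0^2(1-\frac{19}4\epsilon)$. Converting to the on-shell field and the pole mass multiplies this by $1-\epsilon[z_\phi+{\rm Re}\,\Sigma_\psi(1)]=1-\epsilon(N+1)$. The amplitude factor is $1-\epsilon(N+\frac{23}4)$, which gives $\kappa_{VV}$.

As a check, the same integrals apply to the top quark loop with Higgs and Goldstone exchange, or with vector exchange. They reproduce the terms $x_t[\ln(\mu^2/m_t^2)-\frac23]$ and $-\frac{13}{48}C_F$ in the decoupling relation for $\alpha_s$ [17].
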